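\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\mathrm{disc}\,}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[Cyclotomic relations and polylogarithm ladders]{Cyclotomic relations and the limits of the polylogarithm ladder method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\neq 0$ be an algebraic number of degree $d$ which is not a root of unity. We prove that $\alpha$ and the numbers $1-\alpha^k$, $k\geq 1$, satisfy $O(d^{2/3+\eps})$ independent multiplicative relations. Such relations are the input for the ladder method of Lewin and Zagier, which has led to polylogarithm identities of order up to $17$. We deduce that its dimension count reaches order three for only finitely many $\alpha$, and so cannot reach arbitrarily high orders. We also show that at most $d/2+O(d^{1/2+\eps})$ of the values $\Phi_q(\alpha)$ of cyclotomic polynomials are units, improving theorems of Silverman and Stewart. For non-reciprocal $\alpha$ the bound is $O(d^{1/2+\eps})$, and the exponent $1/2$ is optimal.
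\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha$ be a non-zero algebraic number which is not a root of unity, of degree $d$ and absolute logarithmic height $h$. A \emph{cyclotomic relation} for $\alpha$ is a finitely supported sequence of rational numbers $(a_k)_{k\geq 1}$ such that
\begin{equation}\label{cycrel}
\prod_{k\geq 1} (1-\alpha^k)^{a_k} = \alpha^{A} \qquad \hbox{ in } \quad \overline{\Q}^{\times}\otimes_{\Z} \Q
\end{equation}
for some $A\in \Q$. Denote by $r(\alpha)$ the dimension of the space of cyclotomic relations.

For $j\geq 2$, consider Zagier's single-valued polylogarithm
$$\Lo_j(z) = \mathfrak{R}_j \Big( \sum_{i=0}^{j-1} \frac{2^i B_i}{i!} (\log|z|)^i\, \Li_{j-i}(z)\Big)\ ,$$
where $\mathfrak{R}_j$ is the real part for odd $j$ and the imaginary part for even $j$. A \emph{ladder of order $n$ and base $\alpha$} is a non-zero cyclotomic relation such that
\begin{equation}\label{ladder}
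\sum_{k\geq 1} a_k\, k^{1-j}\, \Lo_j(z^k) = 0
\end{equation}
for all $2\leq j\leq n$ and all conjugates $z$ of $\alpha$, except that when $j=n$ is odd the right-hand side may be a fixed rational multiple of $\zeta(n)$.

The ladder method \cite{Lewin, Zagier, CLZ} finds ladders by choosing a base with more cyclotomic relations than there are conditions \eqref{ladder}. Since $\Lo_j(\overline{z}) = \Lo_j(1/z) = (-1)^{j-1}\Lo_j(z)$, conjugates need only be counted up to the equivalence $z\sim \overline{z}\sim 1/z$. Let $\delta_{\mathrm{odd}}$ be the number of equivalence classes of conjugates, and $\delta_{\mathrm{even}}$ the number of classes which are not real. The number of independent ladders of order $n$ which the method predicts is
\begin{equation}\label{count}
\nu_n(\alpha) = r(\alpha) - \Big\lfloor \frac{n}{2}\Big\rfloor \delta_{\mathrm{even}} - \Big\lfloor \frac{n-1}{2}\Big\rfloor \delta_{\mathrm{odd}} + \begin{cases} 1 & n \hbox{ odd}\ , \\ 0 & n \hbox{ even}\ . \end{cases}
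\end{equation}
Cohen, Lewin and Zagier \cite{CLZ} reached order $16$ in this way. Bailey and Broadhurst \cite{BB} reached order $17$, and expected that this would never be surpassed. To our knowledge it has remained open whether the method has any limit at all as $\alpha$ varies.

In this paper we show that it has. Let $\Phi_q$ be the $q$th cyclotomic polynomial, and call $\alpha$ \emph{reciprocal} if it is conjugate to $1/\alpha$.

\begin{thm}\label{thmmain}
Let $\eps>0$. The following statements hold, with effective implied constants which depend only on $\eps$.
\begin{enumerate}
\item (Relations). The number of independent cyclotomic relations satisfies
$$ r(\alpha)\ \ll\ d^{\eps}\, h^{-2/3}\ , \qquad \hbox{ and hence } \qquad r(\alpha)\ \ll\ d^{2/3+\eps}\ .$$

\item (Ladders). There are only finitely many pairs $(\alpha,n)$ with $n\geq 3$ and $\nu_n(\alpha)>0$. In particular there is an absolute, effectively computable $n_0$ such that $\nu_n(\alpha)\leq 0$ for all $n>n_0$ and all $\alpha$.

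\vspace{0.05in}
\item (Units). Let $S$ be a set of $s$ prime ideals of $\Q(\alpha)$. The number of $q$ for which $\Phi_q(\alpha)$ is an $S$-unit is at most
$$ s + \frac{d}{2} + O(d^{1/2+\eps})\ .$$

\item (Non-reciprocal numbers). If $\alpha$ is not reciprocal, then the sum of all $q$ for which $\Phi_q(\alpha)$ is a unit is $O(d^{1+\eps})$, and so their number is $O(d^{1/2+\eps})$. Both exponents are optimal. Moreover $r(\alpha)\ll d^{1/2+\eps}$.
\end{enumerate}
\end{thm}

Statement $(2)$ has two limitations. We do not prove that $n_0=17$. Also, a ladder can exist even though $\nu_n(\alpha)\leq 0$, as in \S\ref{sectTri}, and we do not obtain an absolute bound for the order of such ladders.

\subsection{Examples}
\subsubsection{Salem numbers} For a Salem number, $\delta_{\mathrm{odd}}=d/2$ and $\delta_{\mathrm{even}}=d/2-1$, and \eqref{count} becomes the formula
$$\nu_n(\alpha) = r(\alpha) + d/2 - \lfloor (d-1)n/2 \rfloor$$
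used in \cite{BB}, \S2. For the root $1.17628\ldots$ of Lehmer's polynomial
$$x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1\ ,$$
there are $72$ known independent relations, whence $\nu_{17}\geq 1$. This base has the smallest known Mahler measure greater than one. Statement $(1)$ confirms the experimental principle that a base with many relations must have small height.

\subsubsection{Trinomials}\label{sectTri} Let $0<\alpha<1$ satisfy $\alpha^a+\alpha^b=1$, where $0<a<b$ are integers. Then $r(\alpha)\geq 2$, and the identity $\Lo_2(z)+\Lo_2(1-z)=0$ provides a ladder of order two. A trinomial has at most four real roots, so by $(1)$ we have $\nu_2(\alpha)<0$ when $d$ is large. This ladder owes its existence to a functional equation and is not seen by \eqref{count}. For another infinite family of dilogarithm ladders see \cite{Campbell}.

\subsubsection{Many units}\label{sectMany} The following is a variant of a construction of Mossinghoff, Pinner and Vaaler \cite{MPV}. Fix $K\geq 1$, let $a$ be a large integer, and put
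$$F(x) = x^2 (x-a)\, \Phi_1(x)\cdots \Phi_K(x) - 1\ .$$
It has a root $\alpha\in(a,a+1)$. This root is not reciprocal, since $F(1/\alpha)=-1+O_K(1/a)$ is non-zero. It is a unit of degree $d\leq K^2+3$, and $\Phi_q(\alpha)$ is a unit for every $q\leq K$. This proves the optimality claimed in $(4)$.

\subsection{Comments}
\begin{itemize}
\item The finiteness of $r(\alpha)$ for each $\alpha$ follows from Schinzel's theorem on primitive divisors \cite{Schinzel}. Stewart's explicit version \cite{Stewart1} gives a bound which is exponential in $d$. Primitive divisors alone cannot give $(1)$ as stated, because by \S\ref{sectMany} about $\sqrt{d}$ of the $\Phi_q(\alpha)$ can be units even when $h$ is large.

\vspace{0.05in}
\item Silverman \cite{Silverman} raised the problem of counting the $q$ for which $\Phi_q(\alpha)$ is a unit, and proved the bound $O(d^{1+0.7/\log\log d})$. Stewart \cite{Stewart2} showed that if $1-\alpha^k$ is a unit for all $k\leq K$, then $K \ll d (\log d)^4/(\log\log d)^3$ for large $d$. Statement $(3)$ improves both. Statement $(4)$ determines the exponent in Silverman's problem for non-reciprocal numbers. Finiteness for $S$-units is due to Baker, Ih and Rumely \cite{BIR}.

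\vspace{0.05in}
\item By $(1)$, a base with at least one relation has $h\ll d^{\eps}$, so there are finitely many in each degree. For relations supported on a fixed finite set of indices, the height is bounded by a theorem of Bombieri, Masser and Zannier \cite{BMZ}. Their bound depends on the set, whereas here the indices are unrestricted.

\vspace{0.05in}
\item Numerical evidence that ladders become scarce as the degree grows can be found in the recent paper \cite{HB}.
\end{itemize}

\subsection{Method}
The product formula expresses $\varphi(q)dh$ as a sum of local terms, which measure how near $\alpha$ lies to the roots of unity of order $q$. We give each place at most one \emph{label} $q$, namely the order of a root of unity which is especially near to $\alpha$ at that place. That a conjugate can be very near to only a few roots of unity was already exploited by Silverman \cite{Silverman}.

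The first step (\S\ref{sectExc}) shows that, outside a small exceptional set of $q$, most of the sum comes from the places labelled $q$. We bound the remaining terms in mean square over $q$ by means of the discriminant. This use of the discriminant is standard in the equidistribution theory of small points \cite{Bilu, Petsche, FRL}. It already gives statement $(3)$.

A bound of linear size for $r(\alpha)$ would not give the finiteness in $(2)$, and about $d/2$ indices might be labels of archimedean places only. The second step (\S\ref{sectRel}) deals with these indices together. A relation defines a function on the set of labelled complex conjugates, whose maximum is controlled by its average. By an argument of Grothendieck \cite{Groth}, a vector space of such functions has small dimension.

\subsection{Further work}
\begin{enumerate}
\item Is $r(\alpha)$ bounded by an absolute constant?
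\item Does $(4)$ hold for reciprocal $\alpha$? The term $d/2$ in $(3)$ comes from conjugates which might lie exponentially close to roots of unity. We cannot rule these out.
\end{enumerate}

\section{Notations and background}
\subsection{Conventions} The value of $\eps>0$ may change from line to line. Implied constants are effective and depend at most on $\eps$. We write $\varphi, \tau, \mu$ for the Euler, divisor and M\"obius functions, and use freely the bounds $\tau(q)\ll q^{\eps}$ and $\varphi(q)\gg q^{1-\eps}$.

Let $P\in \Z[x]$ be the primitive minimal polynomial of $\alpha$, and let
$$m = dh$$
be the logarithm of its Mahler measure. We use three published estimates.

\begin{enumerate}
\item Dobrowolski's theorem \cite{Dob} implies that
\begin{equation}\label{dob} m\gg d^{-\eps}\ . \end{equation}
\item Mahler's inequality \cite{Mahler} states that $|\disc P|\leq d^d e^{(2d-2)m}$. With \eqref{dob} it gives
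\begin{equation}\label{mahler} 0\leq \log |\disc P| \ll d^{1+\eps} m\ . \end{equation}
\item If $z\in \C^{\times}$ is algebraic of degree $d$ and height $h$, and is not a root of unity, then for all $k\geq 1$
\begin{equation}\label{baker} -\log|1-z^k| \leq C\, d^4 (1+h) \log (2k) \end{equation}
with an absolute effective constant $C$. This is trivial unless $|1-z^k|<1/2$. In that case it follows from the theorem of Baker and W\"ustholz \cite{BW}, applied to the principal value $\log z^k = k\log z - b\log(-1)$, where $|b|\leq k+1$.
\end{enumerate}

\subsection{Roots and the product formula} A \emph{root} is a pair $v=(p,x)$, where $p$ is a prime or $\infty$, and $x$ is a zero of $P$ in $\overline{\Q}_p$, with $\overline{\Q}_{\infty}=\C$. It is called \emph{finite} or \emph{complex} accordingly. We normalise $|p|=1/p$ on $\overline{\Q}_p$, and put $|x|_+=\max(1,|x|)$. There are $d$ roots for each $p$, and their orbits under the local Galois group are the places of $\Q(\alpha)$ above $p$. We have
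\begin{equation}\label{height} \sum_v \log|x|_+ = \sum_v \log |x^{-1}|_+ = m\ . \end{equation}
For $q\geq 1$ define
$$\gamma_q(v) = \varphi(q)\log|x|_+ - \log|\Phi_q(x)|\ .$$
It vanishes for almost all $v$, and the product formula gives
\begin{equation}\label{product} \sum_v \gamma_q(v) = \varphi(q)\, m\ . \end{equation}

For a complex root put $x^*=x$ if $|x|\leq 1$, and $x^*=1/\overline{x}$ otherwise. Then
\begin{equation}\label{mobius}
\gamma_q(v) = -\log|\Phi_q(x^*)| = -\sum_{k|q}\mu(q/k)\log|1-(x^*)^k|\ .
\end{equation}

\subsection{Cyclotomic polynomials in the unit disc} Let $U_k$ be the group of $k$th roots of unity in $\C$, and $U^{\circ}_k$ its subset of elements of order $k$.

\begin{lem}\label{lemcyc} If $|w|\leq 1$ and $w$ is not a root of unity, then
$$\log|\Phi_q(w)| = \log \dist(w,U_q^{\circ}) + O\big(\tau(q)\log 2q\big)\ .$$
\end{lem}
\begin{proof} We first check that
\begin{equation}\label{distk} \tfrac{1}{3}\,\dist(w,U_k)\ \leq\ |1-w^k|\ \leq\ k\, \dist(w,U_k)\ . \end{equation}
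The upper bound is clear. For the lower bound write $w=te^{i\theta}$, and multiply $w$ by an element of $U_k$ so that $|\theta|\leq \pi/k$. Then $1-t\leq 1-t^k\leq |1-w^k|$, and
$$|1-e^{i\theta}|\leq |1-e^{ik\theta}|\leq |1-w^k|+(1-t^k)\leq 2|1-w^k|\ .$$
Adding these gives \eqref{distk}.

Let $\zeta$ be an element of $U_q$ nearest to $w$, and $q_0$ its order. The distance from $w$ to any other element of $U_q$ lies in $[2/q,2]$. For $k|q$, it follows from \eqref{distk} that $\log|1-w^k|$ equals $\log|w-\zeta|+O(\log 2q)$ if $q_0|k$, and is $O(\log 2q)$ otherwise. Multiply by $\mu(q/k)$ and sum over $k$. The total coefficient of $\log|w-\zeta|$ is $1$ if $q_0=q$, and $0$ otherwise. In the latter case $\dist(w,U_q^{\circ})\in[2/q,2]$, so the formula holds in both cases.
\end{proof}

\section{Labels}
\subsection{Finite roots} Let $v=(p,x)$ be a finite root. If $|x|\neq 1$ then $\gamma_q(v)=0$ for all $q$, and $v$ receives no label.

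Suppose that $|x|=1$. Let $\omega\in \Q_p(x)$ be the Teichm\"uller lift of the residue of $x$. Its order $k$ is prime to $p$, and is called the \emph{residual order} of $v$. The roots of unity at distance less than $1$ from $x$ are the $\omega\xi$, where $\xi$ has order $p^j$ for some $j\geq 0$. For $j\geq 1$ we have
\begin{equation}\label{padicdist} -\log|1-\xi| = \frac{\log p}{\varphi(p^j)}\ . \end{equation}
Thus only finitely many roots of unity are at least as near to $x$ as $\omega$ is. Among the roots of unity nearest to $x$ choose one, $\zeta_v$, of least order. This order is the \emph{label} $\ell(v)$. It depends only on the place defined by $v$, and $|\Phi_{\ell(v)}(x)|<1$.

Clearly $\gamma_q(v)\geq 0$, and $\gamma_q(v)=0$ unless $q=kp^j$ for some $j\geq 0$.

\begin{lem}\label{lemfinite} Let $q=kp^j$ be different from $\ell(v)$.
\begin{enumerate}
\item If $j\geq 1$, then $\gamma_q(v)\leq \min\big(\log p,\ -\varphi(p^j)\log|x-\omega|\big)$.
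\item If $j=0$, then $p\leq d+1$ and $\gamma_q(v)\leq (\log p)/(p-1)$.
\end{enumerate}
\end{lem}
\begin{proof} Write $\ell(v)=kp^{j_0}$, so that $j_0\neq j$. Every root of unity $\zeta$ satisfies $|\zeta_v-\zeta|\leq |x-\zeta|$, by the choice of $\zeta_v$ and the ultrametric inequality. Hence, by \eqref{padicdist},
$$\gamma_q(v)\leq -\log|\Phi_q(\zeta_v)| = \frac{\varphi(p^j)}{\varphi(p^{\max(j,j_0)})}\log p\ .$$
This gives the first bound in $(1)$ and the bound for $\gamma_q(v)$ in $(2)$.

The second bound in $(1)$ follows from the first unless $|x-\omega|>|1-\xi|$ for $\xi$ of order $p^j$. In that case $|x-\omega\xi|=|x-\omega|$ for all such $\xi$, and the bound is an equality.

Finally let $j=0$. Then $\zeta_v$ is strictly nearer to $x$ than $\omega$ is, so $|x-\omega|=|\zeta_v-\omega|$. By \eqref{padicdist}, the ramification index of $\Q_p(x)$ is at least $p-1$. It is at most $d$.
\end{proof}

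Let $n_q\geq 0$ be the sum of $\gamma_q(v)$ over all finite roots which are not labelled $q$. Let $N_p(k)$ be the number of roots above $p$ of residual order $k$, so that $\sum_k N_p(k)\leq d$. By the lemma,
\begin{equation}\label{crude}
n_q\ \leq\ d\log q + \sum_{p\leq d+1} N_p(q)\frac{\log p}{p-1}\ \ll\ d\log (2dq)\ .
\end{equation}

\subsection{Large indices}
\begin{lem}\label{lemlarge} There is an effective absolute constant $C_0\geq 2$ such that $Q=C_0d^{12}$ satisfies $Q^2m\geq 200\,d$, and such that for all $q>Q$ and all complex roots $v$
$$ n_q\leq \frac{\varphi(q)m}{100} \qquad \hbox{ and } \qquad |\gamma_q(v)|\leq \frac{\varphi(q)m}{100\, d}\ .$$
\end{lem}
\begin{proof} By \eqref{dob} we have $1+h\ll dm$. The number $x^*$ has degree $d$ and height $h$. Therefore \eqref{baker} and \eqref{mobius} give $|\gamma_q(v)|\ll d^5 m\,\tau(q)\log 2q$. By \eqref{crude} the same bound holds for $n_q$. Now use $\tau(q)\log 2q\ll \varphi(q)q^{-1/2}$.
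\end{proof}

From now on $Q$ is fixed as in the lemma. For integers $l$ bounded by a fixed power of $Q$, the quantities $\tau(l)$, $\log 2l$ and $l/\varphi(l)$ are all $O(d^{\eps})$.

\subsection{Complex roots} Distinct roots of unity of order at most $Q$ are at least $4Q^{-2}$ apart. Give a complex root $v$ the \emph{label} $\ell(v)=q$ if
$$q\leq Q \qquad \hbox{ and } \qquad \dist(x^*,U_q^{\circ})<Q^{-2}\ .$$
Each complex root has at most one label, which it shares with its complex conjugate. A real root can only be labelled $1$ or $2$.

Let $T_q$ be the set of complex roots labelled $q$, and $T$ the union of the $T_q$. Then $\sum_q|T_q|=|T|\leq d$. By lemma \ref{lemcyc},
\begin{equation}\label{offlabel}
|\gamma_q(v)|\ll d^{\eps} \qquad \hbox{ if } q\leq Q,\ v \hbox{ is complex, and } v\notin T_q\ .
\end{equation}

Let $\rho_q$ be the sum of $\gamma_q(v)$ over the complex roots outside $T_q$. Let $b_q$ be its sum over all roots labelled $q$, finite or complex. Then \eqref{product} reads
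\begin{equation}\label{split} b_q+\rho_q+n_q = \varphi(q)\,m\ . \end{equation}

\section{Exceptional indices}\label{sectExc}
\begin{defn} Call $q$ \emph{exceptional} if $|\rho_q|+n_q>\varphi(q)m/10$. Denote the set of exceptional indices by $\E$.
\end{defn}
By lemma \ref{lemlarge}, $\E\subset[1,Q]$. By \eqref{split},
\begin{equation}\label{good}
b_q\geq \tfrac{9}{10}\,\varphi(q)m \quad \hbox{ and } \quad n_q\leq \tfrac{1}{10}\,\varphi(q)m \qquad \hbox{ for all } q\notin\E\ .
\end{equation}

\begin{thm}\label{thmexc} We have $\sum_{q\in\E}q\ll d^{\eps}/h$. Consequently $|\E|\ll d^{\eps}h^{-1/2}\ll d^{1/2+\eps}$.
\end{thm}

The complex and finite roots satisfy estimates of the same shape. Let us say that a sequence $(t_q)_{q\leq Q}$, depending on $\alpha$, is \emph{negligible} if
$$|t_q|\leq \frac{\varphi(q)m}{100}+X_q+Y_q$$
for some $X_q,Y_q\geq 0$ such that
\begin{equation}\label{negl}
\sum_{q\leq Q}\frac{X_q^2}{q}\ll d^{1+\eps}m \qquad \hbox{ and } \qquad \sum_{q\leq Q}Y_q\ll d^{1+\eps}\ .
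\end{equation}

\subsection{Power sums} Let $z_1,\ldots,z_d$ be the complex zeros of $P$. Put
$$\eta=Q^{-4}\ , \qquad w_i=e^{-\eta}z_i^*\ , \qquad \sigma_l=\sum_{i=1}^d w_i^l\ ,$$
and
$$E_0=2dm+d^2\eta+d\log(1/\eta)\ \ll\ d^{1+\eps}m\ .$$
Observe that $1-|w_i|^2\geq\eta$, and that
\begin{equation}\label{energy}
E:=\sum_{l\geq 1}\frac{|\sigma_l|^2}{l} = -\sum_{i,j}\log|1-w_i\overline{w}_j|\ .
\end{equation}

\begin{lem}\label{lemenergy} For all $i,j$ we have
\begin{equation}\label{compare}
\frac{\max\big(|z_i-z_j|,\ |1-z_i\overline{z}_j|\big)}{|z_i|_+\,|z_j|_+}\ \leq\ e^{\eta}\,|1-w_i\overline{w}_j|\ .
\end{equation}
Furthermore $E\leq E_0$.
\end{lem}
\begin{proof} Let $y_i=\log|z_i|$, $y=|y_i|+|y_j|$ and $\theta=\arg(z_i/z_j)$. Set
$$f(t)=4e^{-y}\big(\sinh^2(t/2)+\sin^2(\theta/2)\big)\ .$$
The squares of the two quotients on the left of \eqref{compare} are $f(y_i-y_j)$ and $f(y_i+y_j)$. The square of the right-hand side is $f(y+2\eta)$. Since $f$ increases with $|t|$, this proves \eqref{compare}.

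Next, we have
$$\prod_{i\neq j}\frac{|z_i-z_j|}{|z_i|_+|z_j|_+}=|\disc P|\,e^{-(2d-2)m}\geq e^{-2dm}\ .$$
So the terms of \eqref{energy} with $i\neq j$ contribute at most $2dm+d^2\eta$. Those with $i=j$ contribute at most $d\log(1/\eta)$.
\end{proof}

\subsection{The complex roots}
\begin{prop}\label{propcomplex} The sequence $(\rho_q)_{q\leq Q}$ is negligible.
\end{prop}
\begin{proof} Let $\widetilde{\rho}_q=-\sum_i\log|\Phi_q(w_i)|$. If $z_i$ is not labelled $q$, then $z_i^*$ is at distance at least $Q^{-2}$ from $U_q^{\circ}$, whereas $|w_i-z_i^*|\leq Q^{-4}$. Replacing $z_i^*$ by $w_i$ therefore changes $\log|\Phi_q|$ by at most $2\varphi(q)Q^{-2}$. If $z_i$ is labelled $q$, lemma \ref{lemcyc} gives $\log|\Phi_q(w_i)|=O(\tau(q)\log Q)$, because $1-|w_i|\geq \eta/2$. As $Q^2m\geq 200\,d$, we obtain
$$|\rho_q-\widetilde{\rho}_q|\leq \frac{\varphi(q)m}{100}+Y_q\ , \qquad \hbox{ where } \quad Y_q\ll |T_q|\,\tau(q)\log Q\ .$$
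These $Y_q$ satisfy \eqref{negl}. It remains to show that $X_q=|\widetilde{\rho}_q|$ does too.

Put
$$\lambda_k=-\sum_i\log|1-w_i^k|=\mathrm{Re}\sum_{j\geq 1}\frac{\sigma_{jk}}{j}\ .$$
Since $|\sigma_l|\leq de^{-\eta l}$, the terms with $j>\eta^{-2}=Q^8$ contribute at most $d\eta\leq 1$. The Cauchy--Schwarz inequality gives $\lambda_k^2\ll 1+\log Q\sum_{j\leq Q^8}|\sigma_{jk}|^2/j$. By lemma \ref{lemenergy},
$$\sum_{k\leq Q}\frac{\lambda_k^2}{k}\ \ll\ \log Q\,\Big(1+\sum_{l\leq Q^9}\tau(l)\frac{|\sigma_l|^2}{l}\Big)\ \ll\ d^{1+\eps}m\ .$$
Finally, $\widetilde{\rho}_q=\sum_{k|q}\mu(q/k)\lambda_k$, so that
$$\sum_{q\leq Q}\frac{\widetilde{\rho}_q^{\,2}}{q}\ \leq\ \sum_{q\leq Q}\frac{\tau(q)}{q}\sum_{k|q}\lambda_k^2\ \ll\ d^{\eps}\sum_{k\leq Q}\frac{\lambda_k^2}{k}\ \ll\ d^{1+\eps}m\ ,$$
as required.
\end{proof}

\subsection{The finite roots}
\begin{prop}\label{propfinite} The sequence $(n_q)_{q\leq Q}$ is negligible.
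\end{prop}
\begin{proof} Let $\Delta_p(k)$ be the sum of $-\log|x-x'|$ over ordered pairs of distinct roots above $p$ which have the same residue, of order $k$. By Gauss's lemma,
$$|\disc P|_p=\prod_{x\neq x'}\frac{|x-x'|}{|x|_+|x'|_+}\ ,$$
and every factor is at most $1$. Therefore
\begin{equation}\label{Delta} \sum_{p,k}\Delta_p(k)\leq\log|\disc P|\ll d^{1+\eps}m\ . \end{equation}

Fix $q=kp^j$, where $p\nmid k$ and $j\geq 1$. For a root $x$ above $p$ of residual order $k$, put $g_x=0$ if it is labelled $q$, and $g_x=\gamma_q(p,x)/\log p$ otherwise. The contribution of $p$ to $n_q$ is $G\log p$, where $G=\sum_x g_x$.

By lemma \ref{lemfinite}\,$(1)$ we have $0\leq g_x\leq 1$, so $G\leq N_p(k)$. If $x\neq x'$ have the same residue, the same lemma and the ultrametric inequality give
$$-\log|x-x'|\ \geq\ \min(g_x,g_{x'})\,\frac{\log p}{\varphi(p^j)}\ \geq\ g_xg_{x'}\,\frac{\log p}{\varphi(p^j)}\ .$$
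There are $\varphi(k)$ residues of order $k$. Summing over pairs and applying Cauchy--Schwarz,
$$\Delta_p(k)\geq\frac{\log p}{\varphi(p^j)}\Big(\frac{G^2}{\varphi(k)}-G\Big)\ .$$
If $G\geq 2\varphi(k)$, the right-hand side is at least $G^2\log p/(2\varphi(q))$. In all cases, then,
\begin{equation}\label{Gbound}
G\log p\ \leq\ \min\big(N_p(k),2\varphi(k)\big)\log p+\big(2\varphi(q)\Delta_p(k)\log p\big)^{1/2}\ .
\end{equation}

Write $q_{(p)}$ for the prime-to-$p$ part of $q$, and set $y=1+200(\log Q)/m\ll d^{\eps}$. For $q\leq Q$ we have
$$\sum_{p|q,\ p>y}2\varphi(q_{(p)})\log p\ \leq\ \frac{2\varphi(q)\log q}{y-1}\ \leq\ \frac{\varphi(q)m}{100}\ .$$
Combining this with \eqref{Gbound} and lemma \ref{lemfinite}\,$(2)$ gives $n_q\leq\varphi(q)m/100+X_q+Y_q$, where
\begin{align*}
X_q&=\sum_{p|q}\big(2\varphi(q)\Delta_p(q_{(p)})\log p\big)^{1/2}\ ,\\
Y_q&=\sum_{p|q,\ p\leq y}N_p(q_{(p)})\log p+\sum_{p\leq d+1}N_p(q)\frac{\log p}{p-1}\ .
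\end{align*}
Given $p$ and $k$, at most $\log Q/\log p$ multiples $q\leq Q$ of $p$ satisfy $q_{(p)}=k$. Hence
$$\sum_{q\leq Q}Y_q\leq y\,d\log Q+O(d\log 2d)\ll d^{1+\eps}\ .$$
By Cauchy--Schwarz, $X_q^2/q\leq 2\log Q\sum_{p|q}\Delta_p(q_{(p)})$. Summing over $q\leq Q$ and using \eqref{Delta} gives $\sum X_q^2/q\ll d^{1+\eps}m$.
\end{proof}

\subsection{Proof of theorem \ref{thmexc}} By propositions \ref{propcomplex} and \ref{propfinite}, we have $|\rho_q|+n_q\leq\varphi(q)m/50+X_q+Y_q$ for $q\leq Q$, where $X_q$ and $Y_q$ satisfy \eqref{negl}. If $q\in\E$, then at least one of $X_q$ and $Y_q$ exceeds $\varphi(q)m/25$. It follows that
$$q\ \ll\ d^{\eps}\Big(\frac{X_q^2}{q\,m^2}+\frac{Y_q}{m}\Big)\ .$$
Summing gives $\sum_{q\in\E}q\ll d^{1+\eps}/m=d^{\eps}/h$. The remaining assertions follow from $|\E|^2\leq 2\sum_{q\in\E}q$ and \eqref{dob}. \qed

\subsection{Proof of theorem \ref{thmmain}\,(3)} Suppose that $q\notin\E$ and that $\Phi_q(\alpha)$ is an $S$-unit. By \eqref{good}, $b_q>0$, so some place is labelled $q$. If this place is finite then it divides $\Phi_q(\alpha)$, and so belongs to $S$. If it is archimedean and $q\geq 3$, then it is one of the at most $d/2$ non-real places. Each place has at most one label. The number of $q$ for which $\Phi_q(\alpha)$ is an $S$-unit is therefore at most $s+d/2+2+|\E|$. \qed

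\section{The space of cyclotomic relations}\label{sectRel}
\subsection{Local form of a relation} The substitution $e_q=\sum_{q|k}a_k$ is a bijection on finitely supported sequences, and transforms \eqref{cycrel} into $\prod_q\Phi_q(\alpha)^{e_q}=\alpha^A$. Let $V$ be the real span of the sequences $e=(e_q)$ obtained from cyclotomic relations. It has dimension $r(\alpha)$. Since $\alpha$ is not a root of unity, $A$ is a well-defined linear form on $V$.

Taking absolute values, we find that for every $e\in V$ and every root $v$
\begin{equation}\label{local}
\sum_q e_q\,\gamma_q(v)=A'\log|x|_++A\log|x^{-1}|_+\ , \qquad \hbox{ where } \quad A'=\sum_qe_q\varphi(q)-A\ .
\end{equation}
Equip $V$ with the norm
$$\|e\|=\sum_q|e_q|\,\varphi(q)\,m\ .$$
To $e\in V$ associate the function $u_e:T\rightarrow\R$ on the set of labelled complex roots defined by
$$u_e(v)=\sum_{q\neq\ell(v)}e_q\,\gamma_q(v)\ .$$

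\subsection{Two inequalities} We bound the sum of $|u_e|$ from below, and its maximum from above.

\begin{prop}\label{proplower} Suppose that $e\in V$ vanishes on $\E$. Then
$$\tfrac{4}{5}\,\|e\|\ \leq\ \sum_{v\in T}|u_e(v)|+2d\,Q^{-2}\max(|A|,|A'|)\ .$$
\end{prop}
\begin{proof} Denote the right-hand side of \eqref{local} by $R(v)$. It vanishes at every labelled finite root, because $|x|=1$ there. For $v\in T$ we have $|x^*|>1-Q^{-2}$, and hence $|R(v)|\leq 2Q^{-2}\max(|A|,|A'|)$.

For each $q$ in the support of $e$, sum \eqref{local} over the roots labelled $q$. This gives
$$e_qb_q=\sum_{v\in T_q}\big(R(v)-u_e(v)\big)\ -\sum_{\substack{v\ \mathrm{finite}\\ \ell(v)=q}}\ \sum_{q'\neq q}e_{q'}\gamma_{q'}(v)\ .$$
Take absolute values and sum over $q$. By \eqref{good}, the left-hand side contributes at least $\frac{9}{10}\|e\|$. Each finite root occurs for at most one $q$, and $\gamma_{q'}(v)\geq 0$ at finite roots. So the last term contributes at most $\sum_{q'}|e_{q'}|\,n_{q'}$, which is at most $\frac{1}{10}\|e\|$ by \eqref{good}.
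\end{proof}

\begin{lem}\label{lemupper} Let $K>0$. There is a number $\kappa\leq\max\big(\frac{1}{100},\,O(d^{\eps}/(Kh))\big)$ such that
$$\max_{v\in T}|u_e(v)|\leq\frac{\kappa}{d}\,\|e\|$$
for every $e\in V$ which vanishes at all $q<K$.
\end{lem}
\begin{proof} It is enough to bound $d\,|\gamma_q(v)|/(\varphi(q)m)$ for $q\geq K$ and $v\in T\setminus T_q$. For $q>Q$ it is at most $1/100$, by lemma \ref{lemlarge}. For $q\leq Q$ it is $O(d^{1+\eps}/(Km))$, by \eqref{offlabel}.
\end{proof}

\subsection{Bases of large height}
\begin{prop}\label{propheight} If $r(\alpha)>0$, then $h\ll d^{\eps}$.
\end{prop}
\begin{proof} Suppose that $h\geq C_1d^{\eps}$, where $C_1\geq 1$ is sufficiently large in terms of $\eps$. Then $\E$ is empty by theorem \ref{thmexc}, and lemma \ref{lemupper} holds with $K=1$ and $\kappa=1/100$.

Let $e\in V$. We claim that $|A'|\leq 3\|e\|/m$. If some finite root has $|x|>1$, then \eqref{local} at that root gives $A'=0$. Otherwise, by \eqref{height}, some complex root has $|x|\geq e^h\geq 2$. At this root \eqref{mobius} gives $|\gamma_q(v)|\leq\sum_{k\geq 1}2^{1-k}=2$ for all $q$. Then \eqref{local} yields $|A'|\log 2\leq 2\sum_q|e_q|\leq 2\|e\|/m$, which proves the claim. The same argument with $x^{-1}$ in place of $x$ shows that $|A|\leq 3\|e\|/m$.

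Proposition \ref{proplower} now gives
$$\frac{4}{5}\,\|e\|\ \leq\ \Big(\frac{1}{100}+\frac{6d}{Q^2m}\Big)\|e\|\ \leq\ \frac{1}{25}\,\|e\|\ ,$$
and so $e=0$.
\end{proof}

\subsection{A bound for the dimension} The next lemma is the finite case of the argument of \cite{Groth}.

\begin{lem}\label{lemgroth} Let $T$ be a set with at most $d$ elements. Let $W\subset\R^T$ be a subspace such that
$$\max_{v\in T}|u(v)|\leq\frac{c}{d}\sum_{v\in T}|u(v)| \qquad \hbox{ for all } u\in W\ .$$
Then $\dim W\leq c^2$.
\end{lem}
\begin{proof} By Cauchy--Schwarz, evaluation at any $v$ is a linear form on $W$ of Euclidean norm at most $c/\sqrt{d}$. If $u_1,\ldots,u_r$ is an orthonormal basis of $W$, this says that $\sum_j u_j(v)^2\leq c^2/d$. Summing over $v$ gives $r\leq c^2$.
\end{proof}

\subsection{Proof of theorem \ref{thmmain}\,(1)} Put $K=h^{-2/3}$. Let $V_0\subset V$ be the subspace defined by
$$A=A'=0 \qquad \hbox{ and } \qquad e_q=0 \ \hbox{ whenever } q\in\E \hbox{ or } q<K\ .$$
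Its codimension is at most $2+|\E|+K$. For $e\in V_0$, proposition \ref{proplower} gives $\|e\|\leq\frac{5}{4}\sum_{v\in T}|u_e(v)|$. In particular, the linear map $e\mapsto u_e$ is injective on $V_0$. By lemma \ref{lemupper}, its image satisfies the hypothesis of lemma \ref{lemgroth} with
$$c=\tfrac{5}{4}\,\kappa\ \ll\ 1+d^{\eps}h^{-1/3}\ .$$
Using theorem \ref{thmexc}, we conclude that
$$r(\alpha)\ \leq\ 2+|\E|+K+c^2\ \ll\ 1+d^{\eps}h^{-1/2}+d^{\eps}h^{-2/3}\ .$$
If $r(\alpha)>0$, then $h\ll d^{\eps}$ by proposition \ref{propheight}, and the last term absorbs the other two. This is the first bound. The second follows because $1/h\ll d^{1+\eps}$, by \eqref{dob}. \qed

\subsection{Proof of theorem \ref{thmmain}\,(2)} Suppose that $n\geq 3$ and $\nu_n(\alpha)>0$. An equivalence class of conjugates has at most four elements, so $\delta_{\mathrm{odd}}\geq d/4$. Since $\nu_n(\alpha)$ is an integer, \eqref{count} implies that
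\begin{equation}\label{needed}
r(\alpha)\ \geq\ \Big\lfloor\frac{n-1}{2}\Big\rfloor\,\delta_{\mathrm{odd}}\ \geq\ \frac{nd}{16}\ .
\end{equation}
By $(1)$ with $\eps=1/12$, we have $r(\alpha)\ll d^{3/4}$. Thus $n\,d^{1/4}$ is bounded by an effective absolute constant, and so are both $n$ and $d$. As $r(\alpha)>0$, proposition \ref{propheight} bounds $h$ as well. There are only finitely many algebraic numbers of bounded degree and height. \qed

\section{Non-reciprocal numbers}
Assume from now on that $\alpha$ is not reciprocal. Its conjugates then cannot accumulate too near to the unit circle, which limits the contribution of the labelled complex roots.

\begin{lem}\label{lemcircle} We have $\ \sum_{i=1}^d-\log\big(1-|z_i^*|^2\big)\leq E_0$, and every term is non-negative.
\end{lem}
\begin{proof} The polynomials $P(x)$ and $x^dP(1/x)$ are coprime, so their resultant is a non-zero integer. Since the zeros of $P$ are permuted by complex conjugation, this means that
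$$\prod_{i,j}\frac{|1-z_i\overline{z}_j|}{|z_i|_+|z_j|_+}\ \geq\ e^{-2dm}\ .$$
The factor with $i=j$ is $1-|z_i^*|^2$. By \eqref{compare} and \eqref{energy}, the product of the remaining factors is at most
$$e^{d^2\eta}\,e^{-E}\prod_i\big(1-|w_i|^2\big)^{-1}\ \leq\ e^{d^2\eta}\,\eta^{-d}\ ,$$
because $E\geq 0$. Take logarithms.
\end{proof}

\subsection{Proof of theorem \ref{thmmain}\,(4)} Let $s_q=\sum_{v\in T_q}\gamma_q(v)$. The distance from $x^*$ to the unit circle is at least $(1-|x^*|^2)/2$. So lemma \ref{lemcyc} gives
$$|\gamma_q(v)|\leq-\log\big(1-|x^*|^2\big)+O(d^{\eps}) \qquad \hbox{ for } v\in T_q\ .$$
The sets $T_q$ are disjoint, and hence $\sum_q|s_q|\ll d^{1+\eps}m$ by lemma \ref{lemcircle}.

Let $\E'$ be the union of $\E$ with the set of $q$ such that $|s_q|>\varphi(q)m/10$. It is contained in $[1,Q]$. By the preceding bound and theorem \ref{thmexc},
$$\sum_{q\in\E'}q\ll d^{1+\eps}\ , \qquad \hbox{ and so } \qquad |\E'|\ll d^{1/2+\eps}\ .$$
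For $q\notin\E'$, the finite roots labelled $q$ contribute
$$b_q-s_q\geq\tfrac{4}{5}\,\varphi(q)m>0$$
to \eqref{product}. Therefore some prime ideal divides $\Phi_q(\alpha)$, which is thus not a unit. This proves the bounds for units. Their optimality was shown in \S\ref{sectMany}.

Finally, let $e\in V$ vanish on $\E'$. For each $q$ in its support, sum \eqref{local} over the finite roots labelled $q$ only. As in the proof of proposition \ref{proplower}, we obtain
$$\tfrac{4}{5}\,\|e\|\ \leq\ \sum_q|e_q|\,(b_q-s_q)\ \leq\ \sum_q|e_q|\,n_q\ \leq\ \tfrac{1}{10}\,\|e\|\ .$$
Hence $e=0$, and $r(\alpha)\leq|\E'|\ll d^{1/2+\eps}$. \qed

\begin{thebibliography}{99}

\bibitem{BB} D. H. Bailey and D. J. Broadhurst, \emph{A seventeenth-order polylogarithm ladder}, arXiv:math/9906134.

\bibitem{BW} A. Baker and G. W\"ustholz, \emph{Logarithmic forms and group varieties}, J. reine angew. Math. 442 (1993), 19--62.

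\bibitem{BIR} M. Baker, S. Ih and R. Rumely, \emph{A finiteness property of torsion points}, Algebra Number Theory 2 (2008), 217--248.

\bibitem{Bilu} Yu. Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. 89 (1997), 465--476.

\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Internat. Math. Res. Notices (1999), no. 20, 1119--1140.

\bibitem{Campbell} J. M. Campbell, \emph{On the minimal polynomials of the arguments of dilogarithm ladders}, arXiv:2412.00991.

\bibitem{CLZ} H. Cohen, L. Lewin and D. Zagier, \emph{A sixteenth-order polylogarithm ladder}, Experiment. Math. 1 (1992), 25--34.

\bibitem{Dob} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979), 391--401.

\bibitem{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006), 311--361.

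\bibitem{Groth} A. Grothendieck, \emph{Sur certains sous-espaces vectoriels de $L^p$}, Canad. J. Math. 6 (1954), 158--160.

\bibitem{HB} C. Hakimoglu-Brown, \emph{Functional dilogarithm identities in quadratic fields}, arXiv:2604.24588.

\bibitem{Lewin} L. Lewin (ed.), \emph{Structural properties of polylogarithms}, Math. Surveys Monogr. 37, Amer. Math. Soc., 1991.

\bibitem{Mahler} K. Mahler, \emph{An inequality for the discriminant of a polynomial}, Michigan Math. J. 11 (1964), 257--262.

\bibitem{MPV} M. J. Mossinghoff, C. G. Pinner and J. D. Vaaler, \emph{Perturbing polynomials with all their roots on the unit circle}, Math. Comp. 67 (1998), 1707--1726.

\bibitem{Petsche} C. Petsche, \emph{A quantitative version of Bilu's equidistribution theorem}, Int. J. Number Theory 1 (2005), 281--291.

\bibitem{Schinzel} A. Schinzel, \emph{Primitive divisors of the expression $A^n-B^n$ in algebraic number fields}, J. reine angew. Math. 268/269 (1974), 27--33.

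\bibitem{Silverman} J. H. Silverman, \emph{Exceptional units and numbers of small Mahler measure}, Experiment. Math. 4 (1995), 69--83.

\bibitem{Stewart1} C. L. Stewart, \emph{Primitive divisors of Lucas and Lehmer numbers}, in Transcendence theory: advances and applications, Academic Press, 1977, 79--92.

\bibitem{Stewart2} C. L. Stewart, \emph{Exceptional units and cyclic resultants}, Acta Arith. 155 (2012), 407--418.

\bibitem{Zagier} D. Zagier, \emph{Special values and functional equations of polylogarithms}, Appendix A in \cite{Lewin}.

\end{thebibliography}

\end{document}
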